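\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{bm}
\def\vec#1{\bm{#1}}
\def\ef{\varepsilon_F}

\begin{document}

\title{Decay of two heavy Fermi polarons: resonance widths beyond the Born-Oppenheimer approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Fermi sea binds two heavy impurities into in-medium Efimov states. In the Born-Oppenheimer approximation these states cause poles of the induced scattering length and decay only by tunneling. We include the emission of particle-hole pairs at zero temperature and show that it changes both conclusions. As the mass ratio $M/m$ grows, the ratio of width to level spacing tends to a nonzero, mass-independent limit, which we obtain at arbitrary impurity-fermion coupling. Every excited level has a width that is a power of $m/M$ and far exceeds its tunneling width. At unitarity, a whole range of Efimov levels shares the universal width $0.455\sqrt{m/M}\,\ef$. For positive scattering length in a dilute medium we treat the threshold region at finite mass ratio. There the pole of the induced scattering length is replaced by a bounded logarithmic peak and a step in the loss rate, and the quasibound state is narrow without requiring a large mass ratio.
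\end{abstract}
\maketitle

\section{Introduction}

An impurity in a Fermi sea is dressed by particle-hole excitations, and two such Fermi polarons interact by exchanging them. Interactions of this kind have been measured in ultracold mixtures \cite{desalvo,baroni}, and cesium atoms in a lithium Fermi gas now give access to heavy polarons \cite{rautenberg}. At strong attraction, two heavy impurities and one fermion form Efimov trimers \cite{efimov,braaten}. A fermion-mediated resonance between cesium atoms has been observed, and it was fitted with an empirical complex scattering length \cite{cai}.

The theory rests on the Casimir potential between two static impurities \cite{nishida}. Enss \emph{et al.}\ \cite{enss} solved the scattering problem in this potential within the Born-Oppenheimer (BO) approximation. They found that the induced scattering length $a_\text{ind}$ diverges at the values $a_\pm^{(n)}$ of the impurity-fermion scattering length where the $n$th Efimov level meets the threshold. Beyond $a_+^{(n)}$ the level survives as a quasibound state, which for their parameters is narrow if $M/m\gtrsim40$. Other works have studied the in-medium spectrum \cite{macneill,nygaard,sun,tran} and extended the BO resonances to finite temperature \cite{yang}.

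A Fermi sea has no gap, however, so it can absorb energy however slowly the impurities move. For two impurities, dissipation has been described by a friction force at weak coupling \cite{sighinolfi} and by an imaginary potential that vanishes at zero temperature \cite{akamatsu,tsunoda}. MacNeill and Zhou \cite{macneill} listed the dynamical consequences of in-medium Efimov states as an open question. In vacuum, Marcelis \emph{et al.}\ \cite{marcelis} showed that the BO approximation fails for trimer formation in dimer-dimer collisions, and they found branch points but no resonances. To our knowledge, the width of the in-medium states due to pair emission has not been computed, nor has its effect on $a_\text{ind}$.

In this work we obtain both in controlled limits. Section~\ref{sec:pot} gives the scattering matrix of the impurity pair and its friction coefficient at all distances and couplings. In Sec.~\ref{sec:dyn} we derive the level widths at large mass ratio, Eq.~\eqref{eq:main}, and evaluate them in closed form in three regimes. We then turn to a dilute medium at finite mass ratio and find the line shape \eqref{eq:log} that replaces the pole at $a_+^{(n)}$, as well as the escape width \eqref{eq:esc} of the quasibound state. We conclude in Sec.~\ref{sec:conc}. Section~\ref{sec:pot} is exact for static impurities. The other results are leading terms of asymptotic expansions, with corrections estimated by power counting.

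\section{Induced potential and friction}
\label{sec:pot}

We use the model of Ref.~\cite{enss} with $\hbar=1$. Two impurities of mass $M$ move in an ideal gas of fermions of mass $m$ and Fermi energy $\ef=k_F^2/2m$,
\begin{align}
H=-\frac{\nabla_1^2+\nabla_2^2}{2M}+H_F(\vec R_1,\vec R_2).
\end{align}
In $H_F$ the fermions are free, except that their wavefunctions behave as $1/r-1/a$ at distance $r\to0$ from either impurity. A hard core $R=|\vec R_1-\vec R_2|\ge R_0$ sets the three-body parameter.

First fix the impurities at $\pm\vec R/2$. A scattering state has the form $e^{i\vec k\cdot\vec x}+\sum_iA_ie^{ikr_i}/r_i$ with $r_i=|\vec x-\vec R_i|$. The boundary conditions give
\begin{align}
A_1\pm A_2&=-\bigl(e^{i\vec k\cdot\vec R/2}\pm e^{-i\vec k\cdot\vec R/2}\bigr)/D_\pm,\notag\\
D_\pm&=\frac1a+ik\pm\frac{e^{ikR}}R. \label{eq:D}
\end{align}
The zeros $k=i\kappa_\pm$ of $D_\pm$ are the bound states. The scattering amplitude is $f=\sum_iA_ie^{-i\vec k'\cdot\vec R_i}$, and $S=1+2ikf$ acts on functions of the direction $\hat{\vec k}$ with measure $d\hat{\vec k}/4\pi$. With $j(x)=\sin x/x$ we have $\operatorname{Im}D_\pm=k[1\pm j(kR)]$, and therefore
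\begin{gather}
S(R)=1+\sum_\pm\bigl(e^{2i\delta_\pm}-1\bigr)|u_\pm\rangle\langle u_\pm|, \label{eq:S}\\
u_+=\frac{\sqrt2\cos(\vec k\cdot\vec R/2)}{\sqrt{1+j(kR)}},\quad
u_-=\frac{\sqrt2\sin(\vec k\cdot\vec R/2)}{\sqrt{1-j(kR)}}.\notag
\end{gather}
Here $e^{2i\delta_\pm}=D_\pm^*/D_\pm$ with $0<\delta_\pm<\pi$. The Casimir potential is \cite{nishida}
\begin{align}
V(R)=-\frac{\kappa_+^2+\kappa_-^2}{2m}-\int_0^{k_F}\frac{k\,dk}{\pi m}(\delta_++\delta_-)-2\mu,
\end{align}
where $\mu$ is the energy of one polaron and $\kappa_\pm$ is omitted if the bound state does not exist. At short distance $V\simeq-c^2/2mR^2$, with $c=e^{-c}=0.5671$.

The potential depends only on the eigenvalues of $S$, whereas pair emission also depends on its eigenvectors. From now on $S$ is taken at $k=k_F$, and $x=k_FR$. For two distances $R$ and $\bar R$ along the same axis, the angular average gives the overlaps
\begin{align}
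o_\pm=\langle u_\pm|\bar u_\pm\rangle
=\frac{j\bigl(\frac{x-\bar x}2\bigr)\pm j\bigl(\frac{x+\bar x}2\bigr)}{\sqrt{[1\pm j(x)][1\pm j(\bar x)]}}.
\end{align}
Even and odd functions are orthogonal. The Hilbert-Schmidt distance $d=\|S(R)-S(\bar R)\|$ is thus
\begin{multline}
d(R,\bar R)^2=4\sum_\pm\bigl[\sin^2\delta_\pm+\sin^2\bar\delta_\pm\\
-2\sin\delta_\pm\sin\bar\delta_\pm\cos(\delta_\pm-\bar\delta_\pm)\,o_\pm^2\bigr]. \label{eq:dist}
\end{multline}

The friction force on a slow radial motion is $-\eta\dot R$, where $\eta=\|\partial_RS\|^2/4\pi$ by the general scattering formula \cite{brako,bode}. For $o_\pm=1$ the bracket in Eq.~\eqref{eq:dist} equals $\sin^2(\delta_\pm-\bar\delta_\pm)$, and $1-o_\pm^2\simeq\|\partial_Ru_\pm\|^2(R-\bar R)^2$. Hence
\begin{align}
\eta(R)&=\frac1\pi\sum_\pm\Bigl[(\partial_R\delta_\pm)^2+2\sin^2\delta_\pm\,\|\partial_Ru_\pm\|^2\Bigr], \label{eq:eta}\\
\|\partial_Ru_\pm\|^2&=\frac{k_F^2}4\biggl[\frac{1/3\pm j''}{1\pm j}-\frac{j'^2}{(1\pm j)^2}\biggr].\notag
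\end{align}
The second line uses $\langle z^2\cos xz\rangle=-j''(x)$ for $z=\hat{\vec k}\cdot\hat{\vec R}$. The friction is strictly positive, because $\sin\delta_\pm\ne0$ and $u_\pm$ changes with $R$.

For $R\to\infty$, Eq.~\eqref{eq:eta} gives $k_F^2\sin^2\delta/3\pi$, where $\delta$ is the phase shift of one impurity. This is half the single-impurity drag coefficient, as it must be for a relative coordinate. For $|a|\ll R,k_F^{-1}$ it gives $(k_F^4a^2/\pi)(1/3+j'^2+jj'')$, which becomes small at small $k_FR$, as found in Ref.~\cite{sighinolfi}. The Efimov region $R\ll|a|,k_F^{-1}$ is different. There $\delta_+\simeq\pi-2k_FR$, and the friction takes the universal value $\eta=4k_F^2/\pi$.

\section{Inelastic dynamics of the impurities}
\label{sec:dyn}

The BO levels $E_n$, $n=1,2,\dots$, in the well between the hard core and the first barrier of $V$ are the in-medium Efimov states. Those with $E_n>0$ are quasibound, with a BO width proportional to $\exp(-2\sqrt M\int\sqrt{V-E_n}\,dR)$. We now restore the excitation energy of the medium,
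\begin{align}
K(R)=H_F-\ef N-2\mu-V(R)\ge0,
\end{align}
which the BO approximation sets to zero. Here $N$ is the fermion number, and the contribution of the unperturbed sea has been subtracted.

\subsection{Width of the Efimov resonances}

Let $M/m\to\infty$ at fixed $k_Fa$, $k_FR_0$ and $E_n/\ef$. The level then corresponds to a classical orbit between $R_0$ and a turning point $R_t$, with momentum $p=\sqrt{M(E_n-V)}$ and velocity $2p/M$. Its frequency $\Omega\propto\sqrt{m/M}\,\ef$ is the level spacing. The angle $\theta=\Omega t$ along the orbit satisfies
\begin{align}
|\theta(R)|=\pi\,\frac{\int_R^{R_t}dR'\,[E_n-V(R')]^{-1/2}}{\int_{R_0}^{R_t}dR'\,[E_n-V(R')]^{-1/2}}. \label{eq:theta}
\end{align}
The function $R(\theta)$ is even and periodic, and it does not depend on $M$.

Following the usual semiclassical reduction \cite{briggs}, we write the many-body state as
\begin{align}
R\Psi=\frac{e^{-iE_nt}}{\sqrt p}\sum_\pm(\pm1)\,e^{\pm i\int_{R_0}^Rp\,dR'}\,\Phi_\pm(R,t),
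\end{align}
where $\Phi_\pm$ are states of the fermions. To leading order they obey $i\partial_t\Phi_\pm=[\mp i(2p/M)\partial_R+K]\Phi_\pm$. The reflections at both ends, together with the quantization condition for $E_n$, join the two branches into one periodic function of $\theta$, with
\begin{align}
i(\partial_t+\Omega\,\partial_\theta)\Phi=K\bigl(R(\theta)\bigr)\Phi. \label{eq:clock}
\end{align}

The omitted terms carry a factor $1/M$ and at most two derivatives of $\Phi$ with respect to the impurity coordinates. They include the recoil of the center of mass and the rotation of the axis. A displacement admixes pairs of energy $\omega$ with a weight of order $k_F^2\,d\omega/\omega$, as follows from Eq.~\eqref{eq:J} below. The omitted terms are therefore of order $(m/M)\ef\ln(\ef/\Omega)$, and excitations far above $\ef$ only replace $m$ by the reduced mass. Over any fixed number of periods, their effect vanishes as $\sqrt{m/M}\ln(M/m)$. No expansion in the impurity-fermion coupling has been made.

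Along the characteristics $\theta=\theta_0+\Omega t$, Eq.~\eqref{eq:clock} describes free fermions driven by two periodically moving scatterers. The level survives as long as no real pair is emitted, and its width $\Gamma_n$ is the exponential decay rate of that probability. We compute it by the determinant method of full counting statistics \cite{ivanov,vanevic,abanov}, whose single-channel version goes back to Ref.~\cite{mueller}.

Since $\Omega\ll\ef$, only fermions near the Fermi surface take part, and they see the instantaneous scattering matrix. The amplitude for gaining the energy $l\Omega$ is then \cite{moskalets}
\begin{align}
S_l=\frac1{2\pi}\int_{-\pi}^\pi d\theta\,e^{il\theta}S\bigl(R(\theta)\bigr).
\end{align}
For each $\xi\in(0,\Omega)$, the energies $\ef+\xi+l\Omega$ form a closed ladder, which is initially filled for $l<0$ and empty for $l\ge0$.

Let $A$ be the block of the ladder scattering matrix from filled to filled modes. The block from filled to empty modes is
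\begin{align}
B_{ll'}=S_{l+l'+1},\qquad l,l'\ge0.
\end{align}
The outgoing Slater determinant has overlap $\det A$ with the filled ladder. Unitarity gives $A^\dagger A=1-B^\dagger B$, so the ladder stays unexcited with probability $\det(1-B^\dagger B)$. A time $t$ resolves $\Omega t/2\pi$ independent ladders, all with the same $B$. Multiplying their probabilities yields our first main result,
\begin{align}
\frac{\Gamma_n}\Omega\to\frac{\mathcal W}{2\pi},\qquad
\mathcal W=-\ln\det(1-B^\dagger B). \label{eq:main}
\end{align}
By Eqs.~\eqref{eq:S} and \eqref{eq:theta}, $\mathcal W$ depends on $k_Fa$, $k_FR_0$ and $E_n/\ef$, but not on the mass ratio.

The determinant has explicit bounds. Let $p_i\in[0,1]$ be the eigenvalues of $B^\dagger B$, so that $\mathcal N=\sum_ip_i$ is the mean number of pairs emitted per period. From $1-\sum_ip_i\le\prod_i(1-p_i)\le e^{-\sum_ip_i}$ we get
\begin{align}
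\mathcal N\le\mathcal W\le-\ln(1-\mathcal N), \label{eq:bounds}
\end{align}
where the upper bound applies for $\mathcal N<1$. Each $S_l$ occurs $l$ times in $B$, and $S_{-l}=S_l$. Together with $\int_{-\pi}^\pi d\theta\,\sin^2(l\theta/2)/\sin^2(\theta/2)=2\pi|l|$, this gives
\begin{align}
\mathcal N=\sum_{l\ge1}l\,\|S_l\|^2
=\iint\frac{d\theta\,d\bar\theta}{32\pi^2}\,
\frac{d\bigl(R(\theta),R(\bar\theta)\bigr)^2}{\sin^2[(\theta-\bar\theta)/2]}. \label{eq:N}
\end{align}
The numerator is the elementary function \eqref{eq:dist}. It cannot vanish identically because $\eta>0$. Thus $\mathcal W>0$ for every coupling and every orbit.

The BO approximation therefore does not become exact for the resonances at large mass ratio. The width of a quasibound level at fixed energy falls only as $\sqrt{m/M}$, whereas its tunneling width falls exponentially. Levels below the threshold, which are stable in the BO approximation, have widths of the same order.

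This includes a level that crosses the threshold. Its singularity in the scattering amplitude stays a distance $\Gamma_n/2$ from the real axis, so $a_\text{ind}$ does not diverge. The width of the resonance in $1/a$ and the distance to the next resonance are $\Gamma_n$ and $\Omega$, both divided by $|\partial E_n/\partial a^{-1}|$. Their ratio is $\mathcal W/2\pi$ at $E_n=0$, however heavy the impurities are.

\subsection{Universal widths}

\emph{Lowest levels.} For fixed $n$ the motion shrinks toward the hard core as $M/m$ grows, and the coupling to the medium becomes linear in $R-R_0$. The golden rule then gives a rate $|R_{nn'}|^2J(\omega)$ for a transition of energy $\omega$, where $J$ depends only on the fermions. For a classical orbit with Fourier coefficients $R_l$, the same rule gives $\sum_{l\ge1}|R_l|^2J(l\Omega)$. Comparison with Eqs.~\eqref{eq:main}--\eqref{eq:N}, where now $\|S_l\|^2=4\pi\eta|R_l|^2$, shows that
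\begin{align}
J(\omega)=2\eta\,\omega,\qquad\omega\ll\ef. \label{eq:J}
\end{align}

Let $V'(R_0)>0$ and $z_0=[MV'(R_0)]^{-1/3}$. The levels lie at $E_n=V(R_0)+\zeta_n/Mz_0^2$, where $-\zeta_n$ are the zeros of the Airy function. The matrix elements are $|R_{nn'}|=2z_0/(\zeta_n-\zeta_{n'})^2$ \cite{goodmanson}. The transition energies scale as $(m/M)^{1/3}\ef$, well below $\ef$ and well above the recoil energy. Summing over the lower levels gives
\begin{align}
\Gamma_n=\frac{8\,\eta(R_0)}M\sum_{n'<n}\frac1{(\zeta_n-\zeta_{n'})^3}. \label{eq:airy}
\end{align}
Already the first excited level has a power-law width, $\Gamma_2=1.49\,\eta(R_0)/M$. For $R_0\ll|a|,k_F^{-1}$ this equals $3.80\,(m/M)\ef$. Only the lowest level cannot relax.

\emph{Compact trimers.} If $k_FR_t\ll1$, we can drop the condition $\Omega\ll\ef$. For $kR\ll1$, Eq.~\eqref{eq:D} gives $f=-1/(b^{-1}+ik)$ with
\begin{align}
b(R)=\frac{2aR}{a+R}.
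\end{align}
The odd channel is smaller by $(kR)^2$, provided $R$ stays away from $a$. That the pair acts at unitarity as one scatterer with $b\propto R$ was noted in Ref.~\cite{macneill}.

At large mass ratio the transition energies are small compared with $1/mR_t^2$. A fermion then follows the impurities adiabatically inside the trimer and moves freely outside. As in the adiabatic-nuclei approximation \cite{chase}, it feels the pseudopotential $(2\pi/m)\,b(R)\,\delta(\vec x)$, with $R$ a quantum operator. This may be used in first order when $k'|b|\ll1$, where $k'$ is the final momentum of the fermion.

With the density of states $mk/2\pi^2$, the rate of a transition of energy $\omega$ is $(2/\pi)|b_{nn'}|^2\int kk'\,d\varepsilon$. The integral runs over filled initial states with empty final states. Therefore
\begin{align}
\Gamma_n&=\frac2\pi k_F^2\,\ef\sum_{n'<n}|b_{nn'}|^2\,g\Bigl(\frac{E_n-E_{n'}}\ef\Bigr), \label{eq:golden}\\
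g(y)&=\int_{\max(0,1-y)}^1du\,\sqrt{u(u+y)}.\notag
\end{align}
One has $g\simeq y$ for $y\ll1$ and $g\simeq\frac23\sqrt y$ for $y\gg1$.

At unitarity $b=2R$. For $R_0\ll R_t$, energy conservation in the potential $-c^2/2mR^2$ gives $R^2=R_t^2-4|E_n|t^2/M$. In terms of $s_0=c\sqrt{M/2m}$,
\begin{gather}
R(\theta)=R_t\sqrt{1-\theta^2/\pi^2},\notag\\
R_t^2=\frac{c^2}{2m|E_n|},\qquad\Omega=\frac{2\pi|E_n|}{s_0}.
\end{gather}
The matrix elements $R_{n,n-l}$ become the Fourier coefficients $R_l=R_tJ_1(\pi l)/2l$, where $J_1$ is the Bessel function. With $y=\Omega/\ef$, Eq.~\eqref{eq:golden} turns into
\begin{align}
\Gamma_n=\frac{4c^2}{s_0}\,\ef\sum_{l\ge1}\frac{J_1(\pi l)^2}l\,\frac{g(ly)}{ly}. \label{eq:ladder}
\end{align}
The terms fall off at least as $l^{-2}$. Transitions with $l\gtrsim s_0$, for which the approximations fail, are thus negligible at large $s_0$.

Deep levels, with $y\gg1$, have a width proportional to the density, as expected for independent atom-trimer collisions. For $\ef\ll|E_n|\ll s_0\ef$ the last factor in Eq.~\eqref{eq:ladder} equals one. The first five terms of the sum then add up to $0.1238$. The rest, from $J_1(\pi l)^2\simeq(1-3/4\pi l)/\pi^2l$, adds $0.0180$. We find
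\begin{align}
\Gamma_n=0.182\,\frac\ef{s_0}=0.455\sqrt{\frac mM}\;\ef, \label{eq:plateau}
\end{align}
independent of both $n$ and the three-body parameter. Equivalently $\mathcal W=0.182\,\ef/|E_n|$, which also follows from Eq.~\eqref{eq:N} with $\delta_+=\pi-2k_FR$.

\emph{Negative scattering length.} Consider $M/m\to\infty$ for a level with $\ef\ll|E_n|\ll1/ma^2$. It spends most of its period near $R=|a|$, where $\kappa_+\simeq1/b\simeq(|a|-R)/2a^2$. Energy conservation reads $Ma^4\dot\kappa_+^2=(\kappa_+^2-\kappa_t^2)/2m$ with $\kappa_t^2=2m|E_n|$. Its solution is $\kappa_+=\kappa_t\cosh(t/\tau)$, where $\tau=a^2\sqrt{2Mm}$.

The phase shift is a small pulse, $\pi-\delta_+=(k_F/\kappa_t)\operatorname{sech}(t/\tau)$, with Fourier transform $\tilde\delta=\pi\tau(k_F/\kappa_t)\operatorname{sech}(\pi\omega\tau/2)$. The period is much longer than $\tau$, so the sum in Eq.~\eqref{eq:N} becomes an integral,
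\begin{align}
\mathcal W=\frac1{\pi^2}\int_0^\infty d\omega\,\omega\,\tilde\delta(\omega)^2=\frac{4\ln2}{\pi^2}\,\frac\ef{|E_n|}.
\end{align}
The damping grows to order one as the level approaches the threshold on its way to $a_-^{(n)}$.

\subsection{Induced scattering length at low density}

We now fix the mass ratio and take $k_Fa\to0$ with $a>0$. This limit covers the resonances $a_+^{(n)}$ in a dilute medium, including the lowest one. Each polaron is a dimer $d$, and each Efimov level is a vacuum trimer $t$. We assume that no four- or five-body state lies accidentally at threshold, so that all vacuum amplitudes have the size set by $a$.

Let $\Delta$ be the energy released in the reaction
\begin{align}
d+d\to t+f, \label{eq:react}
\end{align}
where $f$ is a fermion. Mean-field shifts, of order $k_Fa\,\ef$, are included in $\Delta$. The fermion must be put on top of the sea, so $E_n=\ef-\Delta$, and the BO pole lies at $\Delta=\ef$.

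The partial waves follow from a selection rule \cite{marcelis}. Exchanging the two dimers amounts to exchanging the impurities and the two fermions. A dimer pair with angular momentum $L$ therefore has impurity exchange parity $(-1)^{L+1}$, while an Efimov trimer with angular momentum $\ell$ has $(-1)^\ell$. The $s$ wave, $L=0$, is open for distinguishable or fermionic impurities and couples to $\ell=1$. Identical bosons such as cesium collide with $L=1$ and couple to $\ell=0$. In both cases the fermion leaves in a $p$ wave.

Write the elastic amplitude at small relative momentum $P$ as $-a_LP^{2L}$. Let $q^2=2m_r\Delta$, where $m_r$ is the fermion-trimer reduced mass. By Wigner's threshold law, reaction \eqref{eq:react} contributes in vacuum
\begin{align}
\operatorname{Im}a_L=-C_Lq^3,\qquad|S_{tf,dd}|^2=4C_LP^{2L+1}q^3. \label{eq:wigner}
\end{align}
This defines a four-body constant $C_L$ of order $a^{2L+4}$, which is fixed by the vacuum rate of trimer formation. It is the only input needed for the singular part of $a_\text{ind}$.

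Choose a cutoff $k_F\ll\Lambda\ll1/a$ and keep explicitly the states in which the trimer and the fermion have relative momentum $k<\Lambda$. Eliminating all other states leaves a background amplitude and a vertex for reaction \eqref{eq:react}. Both are regular in $\Delta$, and the vertex is linear in $\vec k$. Rescattering of the fermion in the $p$ wave is of relative order $(\Lambda a)^3$, so the vertex enters in second order. At zero total momentum the Pauli principle requires $k>k_F$. For $L=0$ this gives
\begin{align}
a_\text{ind}=a_\Lambda-\frac{2C_0}\pi\int_{k_F}^\Lambda\frac{k^4\,dk}{k^2-q^2-i0}, \label{eq:disp}
\end{align}
where the prefactor is fixed by Eq.~\eqref{eq:wigner} at $k_F=0$.

Every further collision with a fermion from the sea costs at least one power of $k_Fa$, up to logarithms. Such collisions add a smooth induced attraction of order $k_Fa^2$ to $a_\Lambda$ and give small relative corrections to the vertex. They must be resummed only in the energy denominator. There the shift is already part of $\Delta$, and the damping $\Gamma$ of the trimer leads to $q^2=2m_r(\Delta+i\Gamma/2)$.

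An excited trimer relaxes at a rate $\Gamma\propto k_Fa\,\ef$, given at large mass ratio by Eq.~\eqref{eq:golden}. The lowest trimer is also damped, because it recoils with momentum $k_F$ and scatters elastically off the sea at a rate $\propto(k_Fa)^2\ef$. In both cases $\Gamma/\ef$ is a power of $k_Fa$.

We insert $k^4/(k^2-q^2)=k^2+q^2+q^4/(k^2-q^2)$ into Eq.~\eqref{eq:disp} and collect the smooth terms in $a_\text{reg}$. This yields our second main result,
\begin{align}
a_\text{ind}=a_\text{reg}-\frac{C_0}\pi\,q^3\ln\frac{k_F+q}{k_F-q}. \label{eq:log}
\end{align}
To leading order, $a_\text{reg}$ is the vacuum dimer-dimer scattering length at the threshold, which is complex if deeper trimers exist. For identical bosons, the same expression with $C_1$ gives the singular part of the $p$-wave amplitude.

Equation~\eqref{eq:log} is analytic at the vacuum threshold $q^2=0$. The singularity has moved to the Fermi surface, where it becomes a logarithm of the kind known from x-ray edges \cite{mahan}. The real part of the singular term has a peak of height
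\begin{align}
\frac{C_0k_F^3}\pi\ln\frac{4k_F^2}{m_r\Gamma}=a\,\mathcal O\Bigl((k_Fa)^3\ln\frac1{k_Fa}\Bigr).
\end{align}
The imaginary part drops by $C_0k_F^3$ within an energy interval $\Gamma$, so the loss rate has a step. There is no pole, not even for $n=1$.

The reason for the failure of the BO approximation can be read off from Eq.~\eqref{eq:D}. Near $R=a$ and for $\varepsilon=k^2/2m\ll1/ma^2$,
\begin{align}
D_-\simeq ma\Bigl[\varepsilon+\frac{R-a}{ma^3}+\frac i2\Gamma_p\Bigr],\qquad\Gamma_p=\frac{k^3a}{3m}. \label{eq:pwave}
\end{align}
As the impurities approach, the odd bound state turns into a $p$-wave resonance and rises through the Fermi surface. The BO approximation assumes that it empties there at once. In fact this takes a time $1/\Gamma_p$, which diverges at low density.

At large mass ratio, Eq.~\eqref{eq:pwave} also determines $C_0$, by the argument used for dissociative attachment \cite{domcke}. Let $\chi_n(R)$ be the normalized radial function of the trimer. Let $\phi(R)$ be the zero-energy radial function of two dimers in their vacuum BO potential, decaying into the barrier and with unit slope at large $R$.

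The golden rule gives the reaction rate constant $4\pi\Gamma_pI^2$ with $I=\int\phi\chi_n\,dR$. This must equal $(8\pi/M)C_0k^3$. The two potentials cross at $R=a$, at the height $V_b=0.183/ma^2$, and their slopes differ by $1/ma^3$. With $\kappa_b=\sqrt{MV_b}$, the product $\phi\chi_n$ is therefore proportional to $\exp[-M(R-a)^2/4m\kappa_ba^3]$ near the crossing. The Gaussian integral yields
\begin{align}
C_0\simeq\frac{2\pi}3\,\kappa_ba^4\,\phi(a)^2\chi_n(a)^2.
\end{align}
This is exponentially small in $\sqrt{M/m}$. The expansion parameter is $\Gamma_p/\varepsilon$ within the Gaussian, which is only of order $(m/M)^{1/8}$. For real mixtures, $C_L$ is better taken from a four-body calculation \cite{marcelis} or from a measured reaction rate.

\subsection{Decay of the quasibound states}

For $\Delta<\ef$ the trimer lies above the two-polaron threshold. It is stable in vacuum, so it can break up only by capturing a fermion, which reverses reaction \eqref{eq:react}. The BO tunneling width stays finite as $k_F\to0$ at fixed $E_n$ and thus cannot describe this limit.

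A fermion of momentum $k$ hits a trimer at rest with relative momentum $k_r=m_rk/m$. The dimers emerge with $P^2/(M+m)=k_r^2/2m_r-\Delta$. By detailed balance and Eq.~\eqref{eq:wigner}, the cross section is
\begin{align}
\sigma=\frac\pi{k_r^2}\,w_L\,4C_LP^{2L+1}k_r^3,\qquad w_L=\frac{2L+1}{2\ell+1},
\end{align}
so that $w_0=1/3$ and $w_1=3$. To leading order in the density, the escape rate is the integral of $\sigma k/m$ over the Fermi sea,
\begin{align}
\Gamma_\text{esc}=\frac{2w_LC_Lm_r}{\pi m^2}\int_0^{k_F}dk\,k^4P^{2L+1}\,\Theta(P^2). \label{eq:esc}
\end{align}
Let $\bar E=E_n-m\ef/2(M+m)$ be the largest kinetic energy available to the dimers after recoil. For $0<\bar E\ll\ef$,
\begin{align}
\Gamma_\text{esc}=\frac{4w_LC_Lk_F^3}{(2L+3)\pi}\,(M+m)^{L+1/2}\,\bar E^{L+3/2}.
\end{align}
The $s$-wave width grows as $\bar E^{3/2}$, in contrast to the square-root law for tunneling. The extra power is the phase space of the hole left in the sea.

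For $E_n\sim\ef$ we obtain $\Gamma_\text{esc}/E_n\propto(k_Fa)^{2L+4}$. This is the whole width of the lowest trimer. Excited trimers also relax, with $\Gamma_n/E_n\propto k_Fa$, and this channel dominates. In both cases the ratio vanishes with the density. In a dilute medium the quasibound state is therefore narrow at any mass ratio for which the trimer crosses the two-dimer threshold.

\section{Conclusion}
\label{sec:conc}

Particle-hole emission determines the widths of the resonances between two heavy Fermi polarons. At large mass ratio, the highly excited Efimov levels are broadened by a fixed fraction $\mathcal W/2\pi$ of their spacing, given at any coupling by Eqs.~\eqref{eq:main}--\eqref{eq:N}. The lowest excited levels and the Efimov ladder at unitarity have the closed-form widths \eqref{eq:airy} and \eqref{eq:ladder}. On the molecular side of a dilute medium, the pole of the induced scattering length gives way to the logarithm \eqref{eq:log}, and the quasibound state decays by capturing a fermion at the rate \eqref{eq:esc}.

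These results are asymptotic. For cesium in lithium, Eq.~\eqref{eq:plateau} gives about $0.1\,\ef$, but $s_0\approx1.8$ is too small for this to be more than an order of magnitude. Likewise, the values $k_Fa_+^{(1)}=0.54$ and $0.36$ in Ref.~\cite{enss} are only moderately small. We have not determined the line shape of the first resonance at negative scattering length, which is the one seen in Ref.~\cite{cai}. Recombination into deep molecules lies outside the model and adds to all widths.

The density dependence separates the medium-induced decay from such vacuum losses. The width of an excited trimer should grow as $k_F^3$ at low density and cross over to $k_F^2$ once $\ef$ exceeds the level spacing. The loss from a gas of dimers should set in with a step whose position moves with $\ef$ and whose height grows as $k_F^3$. Both signatures could be sought in cesium-lithium mixtures.

\end{document}
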